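\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand \br{\mathbb{R}}
\newcommand \bc{\mathbb{C}}
\newcommand \bh{\mathbb{H}}
\newcommand \bo{\mathbb{O}}
\newcommand \ri{\mathrm{i}}
\newcommand \rj{\mathrm{j}}
\renewcommand \Re{\operatorname{Re}}
\newcommand \Tr{\operatorname{Tr}}
\newcommand \diag{\operatorname{diag}}
\newcommand \Ad{\operatorname{Ad}}
\newcommand \Sp{\mathrm{Sp}}
\newcommand \Spin{\mathrm{Spin}}
\newcommand \Ff{\mathrm{F}_4}
\newcommand \spg{\mathfrak{sp}}
\newcommand \soo{\mathfrak{so}}
\newcommand \f{\mathfrak{f}}
\newcommand \sK{\mathsf{K}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Indecomposable quadratic Killing tensors]{Indecomposable quadratic Killing tensors on projective spaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


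\begin{abstract}
Matveev and Nikolayevsky discovered that the spaces $\bh P^n$, $n \ge 3$, and $\bo P^2$ carry irreducible modules of quadratic Killing tensor fields which cannot be expressed through Killing vector fields. We give short proofs of both results, with no computer algebra and no decomposition of tensor products. On $\bh P^n$ the obstruction is the parallelogram law. On $\bo P^2$ it is the fact that an invariant quadratic form on $\soo(9)$ does not change sign.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A symmetric covariant tensor field of rank $d$ on a Riemannian manifold $M$ can be regarded as a function on $TM$ which is a homogeneous polynomial of degree $d$ on each fibre. It is a \emph{Killing tensor field} if this function is preserved by the geodesic flow. We write $\sK^d(M)$ for the space of such fields, so that $\sK^1(M)$ consists of the linear integrals given by Killing vector fields. An element of $\sK^d(M)$ is \emph{decomposable} if it is a polynomial in the elements of $\sK^1(M)$, and is \emph{indecomposable} otherwise.

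There are no indecomposable Killing tensor fields on spaces of constant curvature \cite{ST1,Tho} or on $\bc P^n$ \cite{ST2,East}, and it was asked in \cite[Question~3.9]{BMMT} whether the same holds for all symmetric spaces. Matveev and Nikolayevsky showed that it does not, by proving the following two theorems.

\begin{theorem}[{\cite[Theorem~1]{MN1}}] \label{t:hpn}
Let $n \ge 3$. There is an irreducible $\Sp(n+1)$-submodule of $\sK^2(\bh P^n)$, of dimension $\frac16(n-2)(n+1)(2n+1)(2n+3)$, whose only decomposable element is zero.
\end{theorem}

\begin{theorem}[{\cite[Theorem~2]{MN1}}] \label{t:op2}
There is an irreducible $\Ff$-submodule of $\sK^2(\bo P^2)$, of dimension $26$, whose only decomposable element is zero.
\end{theorem}

They later proved that these modules and the decomposable fields span $\sK^2$ \cite[Theorem~4]{MN2}. Eastwood and Leistner \cite{EL} recovered the result for $\bo P^2$ by prolongation and parabolic geometry. Dearricott and Nikolayevsky \cite{DN} showed that the module of Theorem~\ref{t:hpn} and the Killing vector fields generate the Killing tensor fields of all ranks on $\bh P^n$; for indecomposability they refer to \cite{MN1}. The recent preprint \cite{Mom} studies Killing tensors, in particular on $\bo P^2$, through the image of the moment map.

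The purpose of this note is to simplify the proofs of Theorems~\ref{t:hpn} and~\ref{t:op2}. In \cite{MN1}, the quaternionic module is found inside a larger family of tensors, the relations in which are determined by solving a linear system in $406$ unknowns by computer. Indecomposability is then read off from the decompositions of three symmetric squares into irreducible modules, two for $\Sp(n+1)$ and one for $\Ff$. We need neither step.

Instead, we write a decomposable field as $Q \circ \mu$, where $\mu$ is the moment map and $Q$ is a quadratic form on the isometry algebra, and compare its values on two geodesics. On $\bh P^n$ their momenta are the sum and the difference of two matrices, and the parallelogram law applies (Lemma~\ref{l:add}). On $\bo P^2$ both momenta lie in $\soo(9)$, while the two values have opposite signs (Lemma~\ref{l:sign}). As far as we know, these two arguments are new; the tensor fields themselves are not. Apart from the standard models of the two spaces, we quote only the irreducibility and the dimensions of the two representations that occur in the theorems.

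\section{Quaternionic projective space. Proof of Theorem~\ref{t:hpn}}
\label{s:hpn}

Let $\bh^{n+1}$ be the space of quaternionic columns, with scalars acting on the right. A star denotes the conjugate transpose, and orthonormality refers to the quaternionic product $x^*y$. We use the usual model of $\bh P^n$ \cite[Chapter~3]{Bes}. A tangent vector is a pair $(x,p)$ with $x^*x=1$ and $x^*p=0$, where $(x,p)$ and $(xu,pu)$ are identified for unit quaternions $u$. The unit speed geodesics are the projections of the curves $x\cos s+p\sin s$ with $x,p$ orthonormal. The Killing vector fields are induced by the skew-Hermitian matrices $Z \in \spg(n+1)$, and their linear integrals are
\[
  \Re(p^*Zx)=\tfrac12 \Re \Tr\big(\mu(x,p)^*Z\big), \qquad \text{where } \mu(x,p)=px^*-xp^* \in \spg(n+1).
\]
Thus every decomposable element of $\sK^2(\bh P^n)$ equals $Q \circ \mu$ for some real quadratic form $Q$ on $\spg(n+1)$.

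Restricting scalars to $\bc=\br+\br\ri$ turns $\bh^{n+1}$ into a complex vector space of dimension $2n+2$, on which the map $x \mapsto x\rj$ is antilinear. This space has an $\Sp(n+1)$-invariant complex symplectic form, for which every orthonormal basis $e_1,\dots,e_{n+1}$ gives a symplectic basis $e_1,e_1\rj,\dots,e_{n+1},e_{n+1}\rj$. An alternating $\bc$-multilinear $4$-form $\varphi$ is \emph{primitive} if its symplectic trace vanishes, that is, if
\begin{equation} \label{eq:prim}
  \sum_{b=1}^{n+1} \varphi(\,\cdot\,,\,\cdot\,,e_b,e_b\rj)=0
\end{equation}
for one, and hence for every, orthonormal basis. For $n \ge 3$ the primitive $4$-forms constitute the fourth fundamental representation of $\Sp(n+1)$ \cite[Chapter~VIII, \S13.3]{Bou}. It is irreducible, of complex dimension
\[
  \binom{2n+2}{4}-\binom{2n+2}{2}=\tfrac16(n-2)(n+1)(2n+1)(2n+3).
\]
The antilinear involution $\varphi \mapsto \overline{\varphi(\,\cdot\,\rj,\,\cdot\,\rj,\,\cdot\,\rj,\,\cdot\,\rj)}$ commutes with $\Sp(n+1)$ and preserves condition~\eqref{eq:prim}. The primitive forms which it fixes therefore make up a real irreducible module $U$, whose real dimension is the same number.

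For $\varphi \in U$ and $x,p \in \bh^{n+1}$, put
\[
  K_\varphi(x,p)=\varphi(x,x\rj,p,p\rj).
\]
This is a linear combination of the Pl\"ucker coordinates of the complex subspace $x\bh+p\bh$. (These determinants are classical invariants of $\mathrm{SL}(2) \times \Sp(1)$; for the role of this group, see \cite{DN}.) The function $K_\varphi$ is quadratic in $p$. It is real, as its conjugate is $\varphi(x\rj,-x,p\rj,-p)$. Moreover,
\begin{align}
  K_\varphi(xu,pv)&=K_\varphi(x,p) &&\text{for } u,v \in \bh,\ |u|=|v|=1, \label{eq:unit}\\
  K_\varphi(x\cos s+p\sin s,\,p\cos s-x\sin s)&=K_\varphi(x,p) &&\text{for } s \in \br. \label{eq:rot}
\end{align}
Indeed, if $u=z+\rj w$ with $z,w \in \bc$, then $xu=xz+(x\rj)w$ and $xu\rj=-x\bar w+(x\rj)\bar z$. Hence $xu \wedge xu\rj=|u|^2\,x \wedge x\rj$ over $\bc$, which gives~\eqref{eq:unit}. The rotation in~\eqref{eq:rot} changes neither $x \wedge p$ nor $x\rj \wedge p\rj$.

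By~\eqref{eq:unit}, $K_\varphi$ is a tensor field on $\bh P^n$, and by~\eqref{eq:rot} it is Killing. So $\varphi \mapsto K_\varphi$ is an equivariant linear map $U \to \sK^2(\bh P^n)$.

This map is injective. Suppose the tensor field $K_\varphi$ is zero. Adding an element of $x\bh$ to $p$ does not change $K_\varphi(x,p)$, so by homogeneity $\varphi(x,x\rj,p,p\rj)=0$ for all $x,p \in \bh^{n+1}$. The expression $\varphi(x,x'\rj,p,p'\rj)$ is sesquilinear in $(x,x')$ and in $(p,p')$, and a sesquilinear form which vanishes on the diagonal is zero. Applying this twice we get $\varphi=0$.

\begin{lemma} \label{l:add}
Suppose that $K_\varphi=Q \circ \mu$ for a quadratic form $Q$ on $\spg(n+1)$, and put $q(e)=Q(e\ri e^*)$. Then $K_\varphi(e,f)=q(e)+q(f)$ for every orthonormal pair $e,f$.
\end{lemma}

\begin{proof}
The vectors $x=(e+f)/\sqrt2$ and $p=(e-f)\ri/\sqrt2$ are orthonormal, and
\[
  \mu(x,p)=\tfrac12(e-f)\ri(e+f)^*+\tfrac12(e+f)\ri(e-f)^*=e\ri e^*-f\ri f^*.
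\]
By \eqref{eq:unit} and \eqref{eq:rot} we have $K_\varphi(x,p)=K_\varphi(e,f)$, and so
\[
  K_\varphi(e,f)=Q(e\ri e^*-f\ri f^*).
\]
Now replace $f$ by $f\rj$. The left-hand side is unchanged by~\eqref{eq:unit}, while $\rj\ri\rj^*=-\ri$. Therefore
\[
  K_\varphi(e,f)=Q(e\ri e^*+f\ri f^*).
\]
Add the two equations and use the identity $Q(A-B)+Q(A+B)=2Q(A)+2Q(B)$.
\end{proof}

Suppose now that $\varphi \in U$ and that $K_\varphi$ is decomposable. Take any orthonormal basis and evaluate~\eqref{eq:prim} on $(e_a,e_a\rj)$. By Lemma~\ref{l:add},
\[
  0=\sum_{b \ne a} K_\varphi(e_a,e_b)=(n-1)\,q(e_a)+\sum_{b=1}^{n+1} q(e_b), \qquad a=1,\dots,n+1.
\]
Summation over $a$ gives $2n\sum_b q(e_b)=0$, and then $q(e_a)=0$ for all $a$. Since the basis was arbitrary, $K_\varphi$ vanishes on all orthonormal pairs, and so $\varphi=0$. Thus the module $\{K_\varphi \mid \varphi \in U\} \cong U$ has all the properties stated in Theorem~\ref{t:hpn}. \qed

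\section{Cayley projective plane. Proof of Theorem~\ref{t:op2}}
\label{s:op2}

Let $H_3(\bo)$ be the space of Hermitian octonionic $3 \times 3$ matrices, with the product $A \circ B=\frac12(AB+BA)$ and the inner product $\langle A,B\rangle=\Tr(A \circ B)$. We write $E_{ab}$ for the matrix units. The following facts are classical; see \cite[Chapter~2]{Yok}, \cite[Chapter~14]{Har} and \cite[Chapter~3]{Bes}.
\begin{itemize}
  \item The operators $B \mapsto A \circ B$ are self-adjoint. The compact group $\Ff$ of automorphisms of $H_3(\bo)$ preserves the trace and acts irreducibly on the $26$-dimensional space $V$ of traceless matrices.
  \item The Cayley plane is $\bo P^2=\{X \in H_3(\bo) \mid X \circ X=X,\ \Tr X=1\}$, with the induced metric. Its isometry group is $\Ff$, which is transitive on unit tangent vectors. The stabiliser of the point $E_{11}$ is $\Spin(9)$.
\end{itemize}
Differentiating the equation $X \circ X=X$ we obtain
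\begin{equation} \label{eq:tangent}
  X \circ Y=\tfrac12 Y \qquad \text{for } Y \in T_X\bo P^2.
\end{equation}

For $1 \le a<b \le 3$, consider the curve
\[
  \gamma_{ab}(s)=\tfrac12\big(E_{aa}+E_{bb}+e^{2\ri s}E_{ab}+e^{-2\ri s}E_{ba}\big).
\]
Its entries lie in $\bc \subset \bo$, so we are computing with ordinary complex matrices. The matrices $X=\gamma_{ab}(s)$ and $X'=\gamma_{ab}(s+\frac{\pi}{2})$ are the projectors onto two orthogonal lines of $\bc^3$. Hence $X \in \bo P^2$, with $X \circ X=X$ and $X \circ X'=0$. By~\eqref{eq:tangent} and self-adjointness, both $X$ and $X'$ are orthogonal to $T_X\bo P^2$. As $\ddot\gamma_{ab}(s)=2(X'-X)$, the curve $\gamma_{ab}$ is a geodesic.

For $A \in V$, define a quadratic tensor field on $\bo P^2$ by
\[
  K_A(Y)=\langle A,Y \circ Y\rangle.
\]
Up to a constant factor these are the fields of \cite[Section~3]{MN1}, and as in that paper we check the Killing property on a single geodesic. Since $\dot\gamma_{ab} \circ \dot\gamma_{ab}=E_{aa}+E_{bb}$, we have
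\begin{equation} \label{eq:values}
  K_A(\dot\gamma_{ab}(s))=A_{aa}+A_{bb} \qquad \text{for all } s.
\end{equation}
Up to an affine change of parameter, every nonconstant geodesic is $g\gamma_{12}$ for some $g \in \Ff$, and $K_A(gY)=K_{g^{-1}A}(Y)$. So $K_A$ is Killing, and $A \mapsto K_A$ is an equivariant linear map $V \to \sK^2(\bo P^2)$.

\begin{lemma} \label{l:sign}
For $A=\diag(2,-1,-1)$, the field $K_A$ is indecomposable.
\end{lemma}

\begin{proof}
Fix an invariant inner product $(\cdot\,,\cdot)$ on the Lie algebra $\f_4$ of $\Ff$, and define the moment map $\mu \colon T\bo P^2 \to \f_4$ by
\[
  (\mu(Y),Z)=\langle Y,Z(X)\rangle, \qquad Y \in T_X\bo P^2,\ Z \in \f_4.
\]
This map is equivariant. Its components are the linear integrals, so it takes a constant value $\mu_{ab}$ on $\dot\gamma_{ab}$.

Suppose that $K_A$ is decomposable, that is, $K_A(Y)=Q(\mu(Y))$ for a quadratic form $Q$ on $\f_4$. The matrix $A=3E_{11}-I$ is fixed by $\Spin(9)$, so after averaging we may assume that $Q$ is $\Spin(9)$-invariant. The eigenspaces of the restriction of $Q$ to the Lie algebra $\soo(9)$ of $\Spin(9)$ are then ideals of $\soo(9)$. This algebra is simple, and therefore, for some $c \in \br$,
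\[
  Q(Z)=c\,(Z,Z) \qquad \text{for all } Z \in \soo(9).
\]

We claim that $\mu_{12},\mu_{23} \in \soo(9)$. Let $\sigma \in \Ff$ be the conjugation by the real matrix $\diag(-1,1,1)$. Then
\[
  \sigma\gamma_{12}(s)=\gamma_{12}(s+\tfrac{\pi}{2}), \qquad \sigma\gamma_{23}(s)=\gamma_{23}(s),
\]
so $\Ad_\sigma$ fixes $\mu_{12}$ and $\mu_{23}$. Next, $\sigma$ fixes $E_{11}$. By~\eqref{eq:tangent}, a tangent vector at $E_{11}$ has nonzero entries only in the off-diagonal places of the first row and column, so $\sigma$ changes its sign. Hence any $Z \in \f_4$ fixed by $\Ad_\sigma$ satisfies $Z(E_{11})=\sigma(Z(E_{11}))=-Z(E_{11})$, and so lies in the isotropy algebra $\soo(9)$. This proves the claim.

Now~\eqref{eq:values} gives $c\,(\mu_{12},\mu_{12})=1$ and $c\,(\mu_{23},\mu_{23})=-2$, which is impossible.
\end{proof}

The matrices $A \in V$ for which $K_A$ is decomposable form a submodule of $V$, which contains the kernel of the map $A \mapsto K_A$. This submodule is proper by Lemma~\ref{l:sign}, and hence is zero. Thus $\{K_A \mid A \in V\}$ is isomorphic to $V$ and contains no nonzero decomposable field, which proves Theorem~\ref{t:op2}. \qed

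\end{document}
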